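\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newenvironment{proof}{\noindent\emph{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\vect}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tail Sums and the Price of Anarchy of Scheduling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider selfish jobs on unrelated machines, with the $\ell_k$-norm of the completion times as social cost. Cohen, D\"urr and Thang proved that the shortest-first policy \textsf{SPT} has price of anarchy $O(k)$. We give a short proof of this theorem, with the explicit bound $4k$ for every real $k\geq 1$. On each machine, we compare the $s$-th longest job of the optimum with the $2s$-th longest job of the equilibrium. The rest is one telescoping sum and the triangle inequality.

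The argument also bounds the robust price of anarchy. It applies unchanged to the time-sharing policy \textsf{EQUI}, where it replaces their bound $O(2^k)$ by $4k$. Two tree-shaped instances show that the order $k$ is correct for both policies.
\end{abstract}

\section{Introduction}

When the users of a large system choose their own resources, the operator cannot impose a good allocation. It can only fix the rule by which each resource serves its users. The question is then how much is lost by letting the users decide.

Formally, each player $j$ picks a strategy $x_j$ and pays a cost $c_j(\vect x)$ that depends on the whole profile $\vect x$. We write $(i,x_{-j})$ for the profile in which $j$ alone has switched to strategy $i$. A \emph{pure Nash equilibrium} is a profile with $c_j(\vect x)\leq c_j(i,x_{-j})$ for all $i$ and $j$. The \emph{price of anarchy (PoA)} is the worst ratio between the social cost of an equilibrium and the optimal social cost. Our social cost is
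\[
C(\vect x)=\Big(\sum_j c_j^k(\vect x)\Big)^{1/k},\qquad k\geq 1,
\]
which moves from the total cost to the maximum cost as $k$ grows.

\subsection{Coordination Mechanisms in Scheduling Games}

The players are $n$ jobs and the strategies are $m$ machines. Job $j$ has an arbitrary \emph{length} $p_{ij}>0$ on machine $i$, and its cost is its completion time. Each machine schedules the jobs that chose it according to a publicly known \emph{policy}. Schedules may be preemptive, but they must be \emph{feasible}: the jobs that a machine completes by time $t$ have total length at most $t$. We denote by $\OPT$ the least social cost over all assignments and all feasible schedules. Thus the optimum need not obey the policy.

A policy is \emph{strongly-local} if machine $i$ sees only the lengths on $i$ of its own jobs, together with local identities that serve to break ties. As in~\cite{CDT}, these identities are part of the instance and may differ between machines. A policy is \emph{local} if the machine also sees the lengths of its jobs on the other machines. It is \emph{non-waiting} if the machine never idles while one of its jobs is unfinished.

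\subsection{Overview \& Contributions}

Cohen, D\"urr and Thang~\cite{CDT} proved that \textsf{SPT} has PoA $O(k)$. They use Roughgarden's smoothness argument~\cite{Rough} on the game with costs $c_j^k$, so their bound is \emph{robust} in the following sense. A bound $R$ is robust if $\mathbb E[C^k(\vect x)]\leq (R\cdot\OPT)^k$ for every random profile $\vect x$ such that
\begin{equation}\label{eq:cce}
\mathbb E[c_j^k(\vect x)]\leq \mathbb E[c_j^k(i,x_{-j})]\qquad\text{for all } i,j.
\end{equation}
This covers the pure, mixed, correlated and coarse correlated equilibria of that game.

Their proof groups the jobs by length and sums by parts against the reciprocals of the lengths. This leads to a polynomial inequality in two variables, whose constant is estimated with the Lambert $W$ function. Several further lemmas are needed for \textsf{EQUI}.

We use a direct comparison instead. Let $j$ be the $s$-th longest job on its machine in the optimum, and let $j$ move to that machine in the equilibrium. Each of the $2s-1$ longest jobs there delays $j$ by at most its own length $p_{ij}$. The remaining jobs have total length at most the $2s$-th latest completion time on that machine. Only \emph{every second} completion time of the equilibrium is used in this way, and that gains the factor $2^{-1/k}<1$ which the proof needs.

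Our results are as follows.
\begin{enumerate}
\item The robust PoA of both \textsf{SPT} and \textsf{EQUI} is at most $2/(1-2^{-1/k})\leq 4k$ (Theorem~\ref{thm:main}). This is the main result, and its proof uses only three elementary lemmas. For $k=1$ the bound is $4$, the exact value for \textsf{SPT}~\cite{Cole}.
\item The PoA is at least $k/2$ for every deterministic, non-preemptive, non-waiting, strongly-local policy, and at least $k/9$ for \textsf{EQUI} (Theorem~\ref{thm:lower}).
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\emph{Policy} & \emph{PoA in~\cite{CDT}} & \emph{PoA here}\\ \hline
\textsf{SPT} & between $\Omega(k/\log k)$ and $O(k)$ & between $k/2$ and $4k$\\ \hline
\textsf{EQUI} & between $\Omega(k/\log k)$ and $O(2^k)$ & between $k/9$ and $4k$\\ \hline
\end{tabular}
\caption{Bounds for the $\ell_k$-norm of completion times.}
\end{figure}

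The remaining upper bound in the summary table of~\cite{CDT} is $O(\log m)$, for the makespan under their policy \textsf{Balance}. We record that it follows from a known load balancing argument. Hence none of the three bounds in that table requires their smooth inequalities.

\subsection{Related results}

Coordination mechanisms are due to Christodoulou, Koutsoupias and Nanavati~\cite{CKN}. Pure equilibria always exist under \textsf{SPT}~\cite{ILMS} and under \textsf{EQUI}~\cite{NC}. Cole et al.~\cite{Cole} treated the case $k=1$, with weights, by means of an inner product space. Kashaev~\cite{Kash} recently derived their bounds by semidefinite dual fitting.

The closest work is~\cite{CDT}. Its conference version~\cite{WINE} states the bound for \textsf{SPT} as $O(k^{(k+1)/k})$, which is again $O(k)$. It also has a matching lower bound for non-preemptive policies, so the order of the first bound in Theorem~\ref{thm:lower} is known. Bhattacharya, Im, Kulkarni and Munagala~\cite{BIKM} analyze a more general model, with release dates and assignment costs, using a potential function and dual fitting. They also consider $\ell_k$-norms. The idea of handling many policies through a single bound on completion times, as we do in~\eqref{eq:fair}, is found in their bounded stretch condition. What we claim as a contribution is the proof, rather than priority for the orders of magnitude.

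Several ingredients have precedents. The products of rank and length below are the classical positional costs of Horn~\cite{Horn}, and they appear in the analysis of \textsf{EQUI} in~\cite{NC}. Trading a factor $2$ in rank against a factor $2$ in time is in the spirit of the histogram proof for min sum set cover~\cite{FLT} and of its $\ell_k$ version~\cite{GGKT}. Lemma~\ref{lem:hardy} is a discrete reverse Hardy inequality for monotone sequences; see~\cite{BBP} for inequalities of this type. Closing a self-referential bound with the triangle inequality is standard in load balancing~\cite{AAG,Car08,Car}. Our lower bounds adapt the halving construction of Azar, Naor and Rom~\cite{ANR}.

\subsection{Organization}

Section~\ref{sec:tail} contains two lemmas on sequences. Section~\ref{sec:lk} proves the main theorem and then the lower bounds. Section~\ref{sec:makespan}, which is independent of the others, deals with \textsf{Balance}.

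\section{Tail Inequalities}\label{sec:tail}

Let $a_1\geq a_2\geq\dots\geq 0$ and $b_1\geq b_2\geq\dots\geq 0$ be sequences with finitely many non-zero terms. Their \emph{tails} are $A_s=\sum_{t\geq s}a_t$ and $B_s=\sum_{t\geq s}b_t$. Throughout, $k\geq 1$ is real.

\begin{lemma}\label{lem:cut}
For every $s\geq 1$ we have $b_s+\sum_t\min\{a_t,b_s\}\leq A_{2s}+2s\,b_s$. Moreover, $\sum_s A_{2s}^k\leq\frac12\sum_s A_s^k$.
\end{lemma}
\begin{proof}
Bound the minimum by $b_s$ for the $2s-1$ indices $t<2s$, and by $a_t$ for the others. For the second claim, sum the inequalities $2A_{2s}^k\leq A_{2s-1}^k+A_{2s}^k$.
\end{proof}

\begin{lemma}\label{lem:hardy}
We have $\sum_s (s\,b_s)^k\leq\sum_s B_s^k$.
\end{lemma}
\begin{proof}
Let $s\leq t$. The function $z\mapsto(z+b_t)^k-z^k$ is non-decreasing, and $b_s+\dots+b_{t-1}\geq(t-s)b_t$. Hence
\[
(b_s+\dots+b_t)^k-(b_s+\dots+b_{t-1})^k\;\geq\;\big((t-s+1)^k-(t-s)^k\big)\,b_t^k .
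\]
Sum over all pairs $s\leq t$. For fixed $s$ the left side telescopes to $B_s^k$, and for fixed $t$ the right side telescopes to $(t\,b_t)^k$.
\end{proof}

\section{$\ell_k$-norms of Completion Times}\label{sec:lk}

\paragraph{Policy \textsf{SPT}}
Each machine runs its jobs one after another, shortest first, and breaks ties by an arbitrary fixed order.

\paragraph{Policy \textsf{EQUI}}
Each machine divides its time equally among its unfinished jobs.

\paragraph{A common bound}
Under both policies, a job $j$ on machine $i=x_j$ satisfies
\begin{equation}\label{eq:fair}
c_j(\vect x)\leq\sum_{j':\,x_{j'}=i}\min\{p_{ij'},p_{ij}\}.
\end{equation}
Indeed, the machine does not idle, and no job is run for more than $p_{ij}$ time units before $j$ completes. The upper bound uses nothing about the policy except~\eqref{eq:fair} and feasibility. The latter enters through the following standard fact.

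\begin{lemma}\label{lem:feasible}
In any feasible schedule of jobs of lengths $a_1\geq\dots\geq a_N$ on one machine, the $k$-th powers of the completion times sum to at least $\sum_s A_s^k$.
\end{lemma}
\begin{proof}
By the $s$-th latest completion time, at least $N-s+1$ jobs are finished. Their total length is at least $A_s$.
\end{proof}

\subsection{Upper bound on the PoA of \textsf{SPT} and \textsf{EQUI}}

\begin{theorem}\label{thm:main}
Under \textsf{SPT}, under \textsf{EQUI}, and under every feasible policy satisfying~\eqref{eq:fair}, the PoA for the $\ell_k$-norm of completion times is at most
\[
R=\frac{2}{1-2^{-1/k}}\leq 4k .
\]
This bound is robust.
\end{theorem}
\begin{proof}
Let $\vect x$ be any profile, and let $\vect x^*$ be the assignment of an optimal schedule. For each machine $i$, list the lengths of its jobs in $\vect x$ as $a_{i,1}\geq a_{i,2}\geq\cdots$, and those in $\vect x^*$ as $b_{i,1}\geq b_{i,2}\geq\cdots$. Pad both lists with zeros, and let $A_{i,s}$ and $B_{i,s}$ be their tails.

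Let $j$ be the job in position $s$ of the list of machine $i=x_j^*$ in $\vect x^*$. By~\eqref{eq:fair} and Lemma~\ref{lem:cut},
\[
c_j(x_j^*,x_{-j})\leq b_{i,s}+\sum_t\min\{a_{i,t},b_{i,s}\}\leq A_{i,2s}+2s\,b_{i,s}.
\]
(If $x_j=i$, the middle expression counts $j$ twice, which is harmless.) Distinct jobs have distinct pairs $(i,s)$. Apply the triangle inequality, then Lemmas~\ref{lem:cut} and~\ref{lem:hardy}, and then Lemma~\ref{lem:feasible} to both schedules:
\begin{align}
\Big(\sum_j c_j^k(x_j^*,x_{-j})\Big)^{1/k}
&\leq\Big(\sum_{i,s}A_{i,2s}^k\Big)^{1/k}+2\Big(\sum_{i,s}(s\,b_{i,s})^k\Big)^{1/k}\notag\\
&\leq\Big(\frac12\sum_{i,s}A_{i,s}^k\Big)^{1/k}+2\Big(\sum_{i,s}B_{i,s}^k\Big)^{1/k}
\;\leq\;2^{-1/k}\,C(\vect x)+2\,\OPT.\label{eq:key}
\end{align}
If $\vect x$ is an equilibrium, the left side is at least $C(\vect x)$, so $C(\vect x)\leq R\cdot\OPT$. We have $R\leq 4k$ because $1-2^{-z}\geq z/2$ on $[0,1]$, by concavity.

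For robustness, put $\theta=2^{-1/k}$. The right side of~\eqref{eq:key} equals $\theta\,C(\vect x)+(1-\theta)R\cdot\OPT$. By convexity, every profile $\vect x$ therefore satisfies
\[
\sum_j c_j^k(x_j^*,x_{-j})\leq\theta\,C^k(\vect x)+(1-\theta)(R\cdot\OPT)^k .
\]
Taking expectations and using~\eqref{eq:cce} gives $\mathbb E[C^k(\vect x)]\leq(R\cdot\OPT)^k$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper contains complements.

\paragraph{Weighted jobs}
An extension to the social cost $(\sum_j v_jc_j^k)^{1/k}$, with weights $v_j>0$, is mentioned without proof in~\cite{CDT}. Here \textsf{SPT} should order the jobs by $p_{ij}/v_j$, and \textsf{EQUI} should share time in proportion to $v_j$. Under both policies, for $i=x_j^*$,
\[
c_j(x_j^*,x_{-j})\leq p_{ij}+d_j,\qquad\text{where}\quad
d_j=\sum_{j':\,x_{j'}=i}v_{j'}\min\{p_{ij'}/v_{j'},\,p_{ij}/v_j\}.
\]
If the weights are integers, cut each job $j$ into $v_j$ equal pieces. A schedule of the jobs is a schedule of the pieces in which no piece ends after its job. For each piece of $j$, the sum $\sum_t\min\{a_{i,t},b_{i,s}\}$ equals $d_j$. So the computation~\eqref{eq:key} gives $(\sum_jv_jd_j^k)^{1/k}\leq 2^{-1/k}C(\vect x)+2\,\OPT$. With the two schedules held fixed, this inequality is homogeneous and continuous in the weights, so it holds for all positive weights. The terms $p_{ij}$ add at most $\OPT$ to the norm, and the PoA is at most $3/(1-2^{-1/k})\leq 6k$.

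\subsection{Lower bounds on the PoA}

\begin{theorem}\label{thm:lower}
For the $\ell_k$-norm of completion times, every deterministic, non-preemptive, non-waiting, strongly-local policy has PoA at least $k/2$. The policy \textsf{EQUI} has PoA at least $k/9$.
\end{theorem}
\begin{proof}
Let $H=\lceil k\rceil$ and $z=H/k\in[1,2]$. Both instances are rooted trees whose nodes are machines and whose edges are jobs. Each machine has a \emph{level}, and the root has level $H$. In the profile $\vect x$ every job is on its upper endpoint, and a machine of level $h$ will have load $h$. Thus the largest cost is $H$, and $C(\vect x)\geq H$. A job has length $H+1$ on every machine other than its endpoints, so only the move to its lower endpoint could be profitable. In the profile $\vect x^*$ every job is on its lower endpoint, where it is alone.

\emph{Non-preemptive policies.} Every job has length $1$ on both endpoints. We build the tree from the root down. For a machine of level $h$, run its policy on $h+1$ unit jobs with distinct local identities. Reserve the identity that finishes last for the parent edge, if there is one. Now run the policy on the other $h$ jobs alone; they finish at times $1,\dots,h$. Make the job that finishes at time $t$ an edge to a new machine of level $t-1$. Since the policy is strongly-local, these runs do not depend on the rest of the instance.

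A job with cost $t$ in $\vect x$ would be the last of $t$ jobs on its lower endpoint, and would again pay $t$. So $\vect x$ is an equilibrium. By induction, a subtree of level $h$ has $1+\sum_{t=1}^h2^{t-1}=2^h$ machines. Hence $n<2^H$ and $C(\vect x^*)\leq 2^z$. The ratio is at least $kz/2^z\geq k/2$.

\emph{Policy \textsf{EQUI}.} For each $u=1,\dots,h$, a machine of level $h$ has $2^{h-u}$ child edges of length $2^{u-h}$. Each of these leads to a new machine of level $u-1$, on which it has length $2$. Since~\eqref{eq:fair} is an equality for \textsf{EQUI}, such a job pays $u+\sum_{u<v\leq h}2^{u-v}<u+1$ in $\vect x$. On its lower endpoint it would be the longest job and would pay $(u-1)+2$. So $\vect x$ is an equilibrium.

The number $N_h$ of jobs in a subtree of level $h$ satisfies $N_0=0$ and
\[
N_h=\sum_{u=1}^h2^{h-u}(1+N_{u-1})=3N_{h-1}+1 .
\]
Hence $n<3^H$ and $C(\vect x^*)\leq 2\cdot3^z$. The ratio is at least $kz/(2\cdot 3^z)\geq k/9$.
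\end{proof}

\section{$\ell_\infty$-norm of Completion Times}\label{sec:makespan}

In this section the social cost is the largest completion time, $\OPT$ is the optimal makespan, and $k$ is a parameter of the policy.

\paragraph{Policy \textsf{Balance}~\cite{CDT}}
Let $f(z)=z^{k+1}$ and $q_j=\min_ip_{ij}$. Call machine $i$ \emph{admissible} for job $j$ if $p_{ij}\leq mq_j$. On an inadmissible machine the cost of $j$ is infinite. On an admissible machine $i$ it is defined by
\[
q_j\,c_j^k(\vect x)=f(T_j+p_{ij})-f(T_j),
\]
where $T_j$ is the total length of the jobs on $i$ that precede $j$ in \textsf{SPT} order.

\medskip
The right side is the quantity minimized by the greedy algorithm for $\ell_{k+1}$ load balancing. The proof below is the analysis of that algorithm~\cite{AAG,Car08}, combined with a rounding step of Caragiannis~\cite{Car}. It contains no new idea.

\begin{theorem}[\cite{CDT}]
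If $k\geq\max\{1,\log_2m\}$, every pure Nash equilibrium under \textsf{Balance} has makespan at most $32(k+1)\,\OPT$. In particular, a suitable $k$ gives PoA $O(\log m)$.
\end{theorem}
\begin{proof}
In an optimal assignment, move each job $j$ that is on an inadmissible machine to a machine where its length is $q_j$. Each moved job shrinks by a factor of more than $m$, so their new total length is at most $\OPT$. We obtain an admissible assignment $\vect x^*$ with loads $L_i^*\leq2\,\OPT$.

Let $\vect x$ be an equilibrium, with loads $L_i$. It is admissible, since every job can obtain a finite cost. We telescope on each machine, use the equilibrium condition, and use twice that the increments of $f$ are non-decreasing:
\[
\sum_if(L_i)=\sum_jq_jc_j^k(\vect x)
\leq\sum_i\sum_{j:\,x_j^*=i}\big(f(L_i+p_{ij})-f(L_i)\big)
\leq\sum_i\big(f(L_i+L_i^*)-f(L_i)\big).
\]
In the $\ell_{k+1}$-norm this says $2^{1/(k+1)}\|L\|\leq\|L+L^*\|\leq\|L\|+\|L^*\|$. Since $2^z-1\geq z/2$ for $z\geq 0$ and $m\leq 2^k$, we get
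\[
L_i\leq\|L\|\leq2(k+1)\|L^*\|\leq8(k+1)\,\OPT .
\]
Finally, a job $j$ on machine $i$ has $c_j^k(\vect x)\leq f'(L_i)\,p_{ij}/q_j\leq(k+1)\,m\,L_i^k\leq(4L_i)^k$.
\end{proof}

\end{document}
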